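\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\dn{\mathbf d}
\newcommand\tc{t_{\mathrm c}}
\newcommand\qc{q_{\mathrm c}}
\newcommand\ic{i_{\mathrm c}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\hC{\widehat C}
\newcommand\cS{\mathcal S}

\begin{document}

\title{Adaptive attacks on random graphs:\\ disappearance of the giant component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adaptive degree attack on a network repeatedly deletes a vertex of largest current degree. Simulations on random graphs have led to conflicting claims about the way it destroys the giant component. We settle this question for every limiting degree distribution with finite mean. The threshold is given by an explicit triangular system, and the transition is in the Erd\H{o}s--R\'enyi universality class, with a critical window of order $n^{2/3}$ steps. We also show that the attack is optimal on the configuration model among all strategies that see only the degrees and the edges already removed, for every finite degree sequence and every number of deletions.
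\end{abstract}

\section{Introduction}

The task of breaking a network into small pieces by removing few vertices arises in vaccination and in the protection of infrastructure. Since the work of Albert, Jeong and Barab\'asi~\cite{AJB} it has been studied in statistical physics, probability and combinatorics, with random graphs as the standard test case. The best understood strategy is the \emph{static} attack, which deletes vertices in decreasing order of their initial degrees~\cite{CNSW,CEAH}. For random graphs with given degrees it was analysed rigorously by Janson~\cite{Jperc} and by van der Hofstad and Pandey~\cite{HP}. The latter authors also showed that, among static rules based on degrees, removing the largest degrees is asymptotically the most destructive.

Our subject is the adaptive version, in which the degrees are recomputed after each deletion and a vertex of largest \emph{current} degree is deleted next. We call it the \emph{greedy attack}; other names are the recalculated degree attack and high-degree adaptive percolation. Holme, Kim, Yoon and Han~\cite{HKYH} observed in 2002 that recalculation often makes an attack more harmful, and the greedy attack is now a standard benchmark for network dismantling~\cite{MM,ZZZ}. Balashov et al.~\cite{BCHKH} list it among the strategies that are very hard to analyse.

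The nature of its phase transition has been disputed. Write $n^{-1/\bar\nu}$ for the width of the critical window, measured in the fraction of deleted vertices, so that $\bar\nu=3$ for ordinary percolation on Erd\H{o}s--R\'enyi graphs. For the greedy attack on these graphs, Almeira, Billoni and Perotti~\cite{ABP} reported $\bar\nu=2.59(7)$, which would mean a different universality class. Kim, Kim and Goh~\cite{KKG} found $\bar\nu=2.99(11)$ in larger simulations and predicted the classical exponents. They also derived heuristic rate equations for the degrees and iterated them numerically. The closest analytical work is by Schmidt, Pfister and Zdeborov\'a~\cite{SPZ}, who obtained a piecewise differential equation for the variant that deletes vertices of the current $k$-core, when the degrees are bounded.

Here we prove the prediction of~\cite{KKG} for the greedy attack, in a sharper form and for all degree distributions with finite mean. We also solve the rate equations, and show that no strategy with the same information does better.

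\subsection{Main results}

Let $\dn=(d_v)_{v\in[n]}$ be a degree sequence, and let $D_n$ be the degree of a uniformly chosen vertex. The initial graph $G_0$ is either the uniform simple graph $G_\dn$ with these degrees or the configuration multigraph $G^*_\dn$, formed by pairing the half-edges uniformly at random. Results hold for both models unless we say otherwise. In asymptotic statements we assume that
\begin{equation}\label{ass}
D_n\to D\text{ in distribution},\qquad \E D_n\to\lambda:=\E D<\infty,\qquad 0<\E D(D-2)\le\infty .
\end{equation}
The last condition says that $G_0$ has a giant component.

To \emph{delete} a vertex means to remove its edges; the vertex stays, isolated. A strategy is \emph{blind} if each vertex it deletes is determined by $\dn$, the edges removed so far, and independent random choices. Thus it knows all current degrees, but not how the remaining edges are arranged. The greedy attack may break ties by any blind rule. We write $G_i$ for its graph after $i$ deletions, and $L_r(G)$ for the size of the $r$th largest component of $G$. As usual, whp means with probability tending to one, and $\op$, $\Op$ denote orders of magnitude in probability.

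To describe the limit, let $\Pr(X=j)=(j+1)\Pr(D=j+1)/\lambda$ for $j\ge0$. If $D$ is bounded, define $t_1,t_2,\dots\ge0$ by
\begin{equation}\label{tri}
\sum_{j\ge r}\binom{j-1}{r-1}\int_0^{t_j}e^{(r-1)s}\,ds=\E\binom Xr\qquad(r\ge1).
\end{equation}
Then $t_j=0$ for $j>\max X$, and the other $t_j$ are found one at a time, starting from the largest index. If $D$ is unbounded, let $t_j$ be the limit of the corresponding numbers for $\min\{D,K\}$ as $K\to\infty$. Put
\begin{equation}\label{defq}
\Delta(t):=1+\#\{j:t_j>t\},\qquad q(t):=\lambda\int_0^t\frac{e^{-2s}}{\Delta(s)}\,ds .
\end{equation}
Define $\tc>0$ and the threshold $\qc$ by
\begin{equation}\label{defqc}
\sum_{j\ge1}(t_j-\tc)_+=1,\qquad \qc:=q(\tc).
\end{equation}
Let $D(t)$ have probability generating function
\begin{equation}\label{pgf}
g_t(x):=\E\bigl(1-e^{-t}(1-x)\bigr)^D+\int_0^t\Bigl[1-\bigl(1-e^{s-t}(1-x)\bigr)^{\Delta(s)}\Bigr]q'(s)\,ds .
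\end{equation}
We shall see that these objects are well defined, and that $D(t)$ is the limiting degree distribution after $q(t)n$ deletions. Finally, set
\[
\mu_1:=\E D(\tc),\qquad \mu_3:=\E D(\tc)(D(\tc)-1)(D(\tc)-2),\qquad a:=\Delta(\tc-)\bigl(\Delta(\tc-)-1\bigr).
\]
All three constants are finite and positive.

\begin{theorem}[Threshold and size of the giant]\label{T1}
Assume \eqref{ass}. For every fixed $q\in(0,1)$,
\[
L_1(G_{\lfloor qn\rfloor})=\rho(q)n+\op(n),\qquad L_2(G_{\lfloor qn\rfloor})=\op(n).
\]
Here $\rho(q)=0$ for $q\ge\qc$, while for $0<t<\tc$ we have $\rho(q(t))=1-g_t(\xi)>0$, where $\xi$ is the smallest root in $[0,1]$ of $g_t'(\xi)=\xi g_t'(1)$. The function $\rho$ is continuous, and
\begin{equation}\label{linear}
\rho(\qc-\eps)\sim\frac{2a\mu_1}{\mu_3}\,\eps\qquad\text{as }\eps\searrow0 .
\end{equation}
\end{theorem}

The next result identifies the universality class. Let $\gamma_1(\alpha)\ge\gamma_2(\alpha)\ge\cdots$ be the lengths of the excursions of $W(s)+\alpha s-s^2/2$ above its running minimum, where $W$ is a standard Brownian motion. By Aldous~\cite{Aldous}, these are the limits of the rescaled component sizes of $G(n,n^{-1}+\alpha n^{-4/3})$. A superscript $(n)$ indicates a quantity computed from $D_n$ instead of $D$.

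\begin{theorem}[Erd\H{o}s--R\'enyi critical behaviour]\label{T2}
Assume \eqref{ass}, and suppose that $\tc$ is none of the $t_j$. There is a random number $\ic=\qc n+\op(n)$, determined by the first $\lfloor\qc n/2\rfloor$ steps, such that the following holds for every deterministic $\eps=\eps(n)\to0$, with $L_r:=L_r(G_{\lfloor\ic-\eps n\rfloor})$.
\begin{enumerate}
\item[(i)] If $\eps^3n\to\infty$, then $L_1=(2a\mu_1/\mu_3+\op(1))\,\eps n$ and $L_2=\Op(\eps^{-2}\log(\eps^3n))$.
\item[(ii)] If $\eps n^{1/3}\to x\in\mathbb R$, then $\mu_3^{1/3}\mu_1^{-1}n^{-2/3}L_r\to\gamma_r(a\mu_3^{-2/3}x)$ in distribution, jointly for finitely many $r$.
\item[(iii)] If $\eps^3n\to-\infty$, then $L_1=(2\mu_1\mu_3/a^2+\op(1))\,\eps^{-2}\log(|\eps|^3n)$.
\end{enumerate}
If $\E D_n^2=O(1)$, one may take the deterministic value $\ic=\qc^{(n)}n$. If in addition
\begin{equation}\label{rate}
\eta_n:=\sup_j\bigl|\E[D_n;D_n\le j]-\E[D;D\le j]\bigr|
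\end{equation}
is $o(n^{-1/3})$, one may take $\ic=\qc n$. When $\tc$ is one of the $t_j$, the constants in (i)--(iii) may change, but all orders of magnitude remain valid.
\end{theorem}

Theorem~\ref{T2} applies to $G(n,c/n)$ for $c>1$, with $D$ Poisson and $\ic=\qc n$. Indeed, this graph is uniform given its degrees. Moreover, whp $\E D_n^2=O(1)$ and the maximum degree is at most $\log n$, and each degree count has variance $O(n)$, so whp $\eta_n\le n^{-1/2+o(1)}$. Hence $\bar\nu=3$ in the setting of~\cite{ABP,KKG}.

Our third result is not asymptotic. For a blind strategy $\cS$, let $G_i^\cS$ be its graph after $i$ deletions.

\begin{theorem}[Optimality]\label{T3}
Let $G_0=G^*_\dn$ for an arbitrary degree sequence $\dn$. For every blind strategy $\cS$ and every $i$, there is a coupling in which $G_i$ is isomorphic to a subgraph of $G_i^\cS$.
\end{theorem}

Thus the greedy attack stochastically minimises every increasing graph parameter, for every budget. In particular $\qc$ is the threshold for the whole class of blind strategies. It also follows that recalculation is strictly better than the static attack for every $D$, which confirms the observation of~\cite{HKYH} for these random graphs.

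\begin{corollary}[The gain from adaptivity]\label{C}
Assume \eqref{ass}.
\begin{enumerate}
\item[(i)] For any blind strategies $\cS=\cS(n)$ and fixed $q\in(0,1)$, we have $L_1(G^\cS_{\lfloor qn\rfloor})\ge\rho(q)n-\op(n)$.
\item[(ii)] There is $\eta=\eta(D)>0$ such that, for any deterministic sets $S=S(n)$ of at most $(\qc+\eta)n$ vertices, whp $L_1(G_0-S)=\Omega(n)$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{Rex}
For random cubic graphs, \eqref{tri} gives $t_2=\log2$ and $t_1=2-\log2$. Hence $\tc=1/2$ and
\[
\qc=\frac{1-e^{-1}}2\approx0.316,\qquad \rho(\qc-\eps)\sim\frac{6\sqrt e}{2-\sqrt e}\,\eps\approx28.2\,\eps .
\]
The transition is therefore continuous but steep. For $4$-regular graphs one finds $\qc=5/9-2/(\sqrt3\,e^2)\approx0.399$. For $G(n,3.5/n)$ a numerical solution gives $\qc\approx0.2356$, in agreement with the value $0.235550$ in~\cite{KKG}.
\end{remark}

\subsection{Comments}

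The attack passes through phases, one for each value of the maximum degree. When $D$ is unbounded, infinitely many phases accumulate at the start, which obstructs a phase-by-phase use of the differential equation method~\cite{Wormald}. Instead we count the half-edges at vertices of degree \emph{at most} $j$. The attack chooses none of these vertices until no vertex of larger degree is left. This leads to a single system of equations, valid through all phases, which satisfies a maximum principle.

Several ingredients are standard. Conditional uniformity after deletions underlies~\cite{Jperc}, and the exponential clocks on half-edges come from Janson and Luczak~\cite{JL}. Janson and Warnke~\cite{JW} use the same general scheme for a process that adds edges: they estimate the degree counts in continuous time up to $\op(n^{2/3})$, condition on the degrees, and apply a near-critical theorem for the configuration model.

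\subsection{Organization}

Section~\ref{S2} states three auxiliary results and the known facts that we use. The auxiliary results are proved in Section~\ref{S3}, and the main results in Section~\ref{S4}. Section~\ref{S5} contains extensions and open problems.

\section{Proof structure}\label{S2}

Theorems~\ref{T1} and~\ref{T2} rest on three facts. The remaining graph is uniform given its degrees (Lemma~\ref{Lunif}). A deterministic system for these degrees can be solved explicitly (Theorem~\ref{Tlim}). The true degrees stay close to this solution (Theorem~\ref{Tdeg}). Theorem~\ref{T3} has a separate proof by exchanging half-edges.

\subsection{Reduction and auxiliary results}

\subsubsection{Conditioning on the degrees}

\begin{lemma}[Conditional uniformity]\label{Lunif}
Condition on the first $i$ steps of a blind strategy, and let $\dn'$ be the resulting degree sequence. The remaining graph is distributed as $G_{\dn'}$ if $G_0=G_\dn$, and as $G^*_{\dn'}$ if $G_0=G^*_\dn$.
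\end{lemma}

Degrees never increase, so each of the first $i$ greedy steps removes at least as many half-edges as the maximum degree of $G_i$. Hence
\begin{equation}\label{maxdeg}
\text{the maximum degree of $G_i$ is at most }\textstyle\sum_vd_v/i ,
\end{equation}
which is bounded when $i=\Omega(n)$.

\subsubsection{The limit equations}

Let $D$ be any degree distribution with $0<\lambda=\E D<\infty$, and put $b_j:=\E[D;D\le j]/\lambda=\Pr(X<j)$. Consider the system
\begin{equation}\label{sys}
C_j(t)=\min\Bigl\{e^{-t},\ b_j+j\int_0^t\bigl(C_{j+1}(s)-C_j(s)\bigr)\,ds\Bigr\}\qquad(j\ge1).
\end{equation}
A \emph{solution} is a sequence of continuous functions $C_1\le C_2\le\cdots$ on $[0,\infty)$ satisfying \eqref{sys}. We set $C_0:=0$. The second term in the minimum is nondecreasing, so there are times $t_1\ge t_2\ge\cdots$ such that $C_j(t)<e^{-t}$ exactly when $t<t_j$. We use these $t_j$ in \eqref{defq}; part (a) below justifies the notation.

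\begin{theorem}[Solution of the limit equations]\label{Tlim}
The system \eqref{sys} has a unique solution, with the following properties.
\begin{enumerate}
\item[(a)] The $t_j$ are finite and equal the numbers defined in Section~1.1. Also $e^{-t_j}\ge b_j$.
\item[(b)] For $t>0$, the function \eqref{pgf} generates the distribution with
\[
\pi_k(t):=\Pr(D(t)=k)=\lambda e^{-t}\bigl(C_k(t)-C_{k-1}(t)\bigr)/k\qquad(k\ge1).
\]
These numbers are positive exactly for $k\le\Delta(t)$. Moreover $\E D(t)=\lambda e^{-2t}$ and
\begin{equation}\label{nu}
\nu(t):=\frac{\E D(t)(D(t)-1)}{\E D(t)}=\sum_{j\ge1}\bigl(1-e^tC_j(t)\bigr)=\sum_{j\ge1}(t_j-t)_+ .
\end{equation}
\item[(c)] We have
\begin{equation}\label{qC}
\frac{q(t)}\lambda=\sum_{k\ge1}\frac{b_k-e^{-t}C_k(t)}{k(k+1)}-\int_0^te^{-s}C_1(s)\,ds .
\end{equation}
\item[(d)] If $D$ is changed so that each $b_j$ changes by at most $\eta$, then each $C_j(t)$ and each $e^{-t_j}$ changes by at most $\eta$.
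\end{enumerate}
\end{theorem}

We record some consequences under \eqref{ass}. By Fatou's lemma, $\liminf_{t\to0}\nu(t)\ge\E X>1$, so \eqref{defqc} has a unique root $\tc>0$. Since $\nu(\tc)=1$ and $\pi_1(\tc)>0$, we have $\Delta(\tc)\ge3$ and $\mu_3>0$.

By Scheff\'e's lemma $\eta_n\to0$. Parts (c) and (d) show that $C_j^{(n)}-C_j$ and $q^{(n)}-q$ are uniformly $O(\eta_n)$. By (a), $\Delta^{(n)}(t)=O(1)$ for each fixed $t>0$. Thus the first sum in \eqref{nu} has boundedly many nonzero terms near $\tc$, and $\nu^{(n)}-\nu=O(\eta_n)$ there. As $\nu$ decreases at rate at least $2$ near $\tc$, we obtain
\begin{equation}\label{cont}
\tc^{(n)}=\tc+O(\eta_n),\qquad \qc^{(n)}=\qc+O(\eta_n).
\end{equation}

\subsubsection{Approximating the degree sequence}

Let $n_k(G)$ be the number of vertices of degree $k$ in $G$.

\begin{theorem}[Degree sequence under attack]\label{Tdeg}
Assume \eqref{ass}, and fix $0<T_0<T_1$. Let $i=q^{(n)}(t)n$ be an integer, where $t=t(n)\in[T_0,T_1]$, and put $\Xi:=\max_k|n_k(G_i)/n-\pi_k^{(n)}(t)|$.
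\begin{enumerate}
\item[(i)] For every fixed $\eps>0$ we have $\Pr(\Xi>\eps)\le e^{-\Omega(n)}$.
\item[(ii)] If $\E D_n^2=O(1)$, then whp $\Xi\le n^{-2/5}$.
\end{enumerate}
\end{theorem}

\subsection{The configuration model: known results and heuristics}

Conditioned on being simple, $G^*_\dn$ is distributed as $G_\dn$. Under \eqref{ass},
\begin{equation}\label{simple}
\Pr(G^*_\dn\text{ is simple})\ge e^{-o(n)},\quad\text{and this probability is $\Omega(1)$ if }\E D_n^2=O(1);
\end{equation}
see \cite[Lemma~21]{BR} and~\cite{Jsimple}. We also need two theorems on component sizes.

\begin{theorem}[Bollob\'as and Riordan~\cite{BR}]\label{TBR}
Let $D$ have finite mean, generating function $g$, and $\Pr(D\ge3)>0$. Put $\rho_D:=1-g(\xi)$, where $\xi$ is the smallest root in $[0,1]$ of $g'(\xi)=\xi g'(1)$. For every $\eps>0$ there is $\delta>0$ such that, if $n>1/\delta$ and $\sum_kk|\Pr(D_n=k)-\Pr(D=k)|<\delta$, then in both models
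\[
\Pr\bigl(|L_1-\rho_Dn|\ge\eps n\text{ or }L_2\ge\eps n\bigr)\le2e^{-\delta n}.
\]
Furthermore, $\rho_D>0$ if and only if $\E D(D-2)>0$, and $\rho_D$ is continuous at $D$ under convergence of the distribution together with its mean.
\end{theorem}

\begin{theorem}[Riordan~{\cite[Theorems~1.1--1.3 and~1.5]{Riordan}}]\label{TR}
Suppose that the degrees are uniformly bounded, and that $\Omega(n)$ of them are neither $0$ nor $2$. Suppose also that $\E D_n\to\mu_1$, $\E D_n(D_n-1)(D_n-2)\to\mu_3$, and $\theta:=\E D_n(D_n-2)/\E D_n\to0$. Then the following holds in both models.
\begin{enumerate}
\item[(i)] If $\theta^3n\to\infty$, then $L_1=(2\mu_1^2/\mu_3+\op(1))\theta n$ and $L_2=\Op(\theta^{-2}\log(\theta^3n))$.
\item[(ii)] If $\mu_1\mu_3^{-2/3}\theta n^{1/3}\to\alpha$, then $\mu_3^{1/3}\mu_1^{-1}n^{-2/3}L_r\to\gamma_r(\alpha)$ in distribution, jointly for finitely many $r$.
\item[(iii)] If $\theta^3n\to-\infty$, then $L_1=(2\mu_3/\mu_1+\op(1))\theta^{-2}\log(|\theta|^3n)$.
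\end{enumerate}
\end{theorem}

The constant $a$ has a short heuristic explanation. Deleting a vertex of degree $\Delta$ removes the term $\Delta(\Delta-2)$ from $\sum_vd_v(d_v-2)$. Each neighbour of degree $k$ lowers the sum by a further $2k-3$, and at criticality a neighbour has mean degree $2$. So the sum falls by about $\Delta(\Delta-1)=a$ per step, and $\eps n$ steps before the threshold we expect $\theta\approx a\eps/\mu_1$. Because of \eqref{maxdeg}, heavy tails of $D$ play no role at this stage.

\section{Proofs of auxiliary results}\label{S3}

\subsection{Proof of Lemma~\ref{Lunif}: conditional uniformity}

Fix the random choices of the strategy and a possible history of $i$ steps. A simple graph produces this history exactly when it consists of the removed edges together with a simple graph of degree sequence $\dn'$. Every simple graph with these degrees can occur, since each removed edge has an endpoint of degree zero in $\dn'$. In the configuration model, condition also on which half-edges form the removed edges. Then every pairing of the other half-edges produces the same history. In both cases the possibilities are equally likely.\qed

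\subsection{Proof of Theorem~\ref{Tlim}: solving the limit equations}

Write $\kappa(t):=\Delta(t)-1$, so that $t<t_j$ if and only if $j\le\kappa(t)$. The following maximum principle will be applied both to exact solutions and to the random process.

\begin{lemma}\label{Lmax}
Let $(C_j)$ solve \eqref{sys}. Let $\hC_1\le\dots\le\hC_{J+1}$ be bounded measurable functions on $[0,T]$, let $\hat b_1,\dots,\hat b_J\in[0,1]$, and put
\[
B_j(t):=\min\Bigl\{e^{-t},\ \hat b_j+j\int_0^t(\hC_{j+1}-\hC_j)\,ds\Bigr\}\qquad(j\le J).
\]
Suppose that $|\hC_j-B_j|\le\delta$ and $|\hat b_j-b_j|\le\eta$ for all $j\le J$, and that $b_J,\hat b_J\ge1-\eta$. Then, for $j\le J$ and $t\le T$,
\[
|\hC_j(t)-C_j(t)|\le\eta+\delta+2\delta\int_0^T\min\{J,\kappa(s)\}\,ds .
\]
\end{lemma}

\begin{proof}
The functions $u_j:=B_j-C_j$ and $u:=\max_{j\le J}|u_j|$ are Lipschitz, and $u(0)\le\eta$. Both $B_J(t)$ and $C_J(t)$ lie in $[e^{-t}-\eta,e^{-t}]$, so $|u_J|\le\eta$. Hence, at almost every $t$ with $u(t)>\eta$, there is $j<J$ with $u=|u_j|$ and $u'=|u_j|'$.

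Suppose that $u_j(t)>0$. Then $C_j(t)<e^{-t}$, so $j\le\kappa(t)$ and $C_j'=j(C_{j+1}-C_j)$. Also $B_j'\le j(\hC_{j+1}-\hC_j)\le j(B_{j+1}-B_j+2\delta)$. Therefore
\[
u'\le j(u_{j+1}-u_j+2\delta)\le2\delta j .
\]
Suppose instead that $u_j(t)<0$. Then $B_j(t)<e^{-t}$, so $B_j'=j(\hC_{j+1}-\hC_j)\ge0$. If $j>\kappa(t)$, then $C_j'=-e^{-t}$ and $u'<0$. If $j\le\kappa(t)$, then $u'\le j(u_j-u_{j+1}+2\delta)\le2\delta j$.

Thus $u'\le2\delta\min\{J,\kappa\}$ almost everywhere on $\{u>\eta\}$. Integrating, and using $|\hC_j-C_j|\le u+\delta$, gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlim}]
Apply Lemma~\ref{Lmax} to two solutions, with $\delta=0$ and $J\to\infty$. This gives uniqueness and the bound on $C_j$ in (d).

For any solution, $C_j\ge\min\{e^{-t},b_j\}$, so $e^{-t_j}\ge b_j$. In particular $\kappa(t)<\infty$ for $t>0$. At times $t>0$ other than the $t_j$, we have $C_j'=j(C_{j+1}-C_j)$ for $j\le\kappa(t)$, and $C_j'=-e^{-t}$ otherwise. Hence the differences $c_j:=C_{j+1}-C_j$, $j\ge0$, vanish for $j>\kappa(t)$, sum to $e^{-t}$, and satisfy
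\begin{equation}\label{ode}
c_j'=(j+1)c_{j+1}-jc_j-e^{-t}\mathbf 1_{\{j=\kappa(t)\}},\qquad c_j(0)=\Pr(X=j).
\end{equation}

\emph{Existence.} If $D$ is bounded, solve \eqref{ode} with $\kappa=\max X$ until $c_\kappa$ reaches zero, then lower $\kappa$ by one, and repeat. At positive times $c_j>0$ for all $j<\kappa$. Each phase with $\kappa\ge1$ ends, because $(e^{\kappa t}c_\kappa)'\le-1$. In the last phase $c_0=e^{-t}$. The sums $C_j=c_0+\dots+c_{j-1}$ solve \eqref{sys}. For unbounded $D$, the solutions for $\min\{D,K\}$ converge uniformly by the bound in (d), and their limit solves \eqref{sys}.

\emph{The times $t_j$.} For $r\ge1$ let $m_r:=\sum_j\binom jrc_j$. Since $j\bigl[\binom jr-\binom{j-1}r\bigr]=r\binom jr$, equation \eqref{ode} gives
\[
(e^{rt}m_r)'=-\binom{\kappa(t)}re^{(r-1)t}.
\]
As $m_1\ge0$, the case $r=1$ shows that $\kappa(t)=0$ for large $t$. So all $t_j$ are finite, and
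\begin{equation}\label{mom}
e^{rt}m_r(t)=\int_t^\infty\binom{\kappa(s)}re^{(r-1)s}\,ds\qquad(t>0).
\end{equation}
For bounded $D$, let $t\to0$ and use $\binom\kappa r=\sum_{j=r}^\kappa\binom{j-1}{r-1}$ to obtain \eqref{tri}. Since $C_j$ is nondecreasing up to $t_j$ and equals $e^{-t}$ afterwards, we have $e^{-t_j}=\max_tC_j(t)$. This completes (d), which in turn gives (a) for unbounded $D$.

\emph{The degree distribution.} Define $\pi_k:=\lambda e^{-t}c_{k-1}/k$ for $k\ge1$, and
\[
\pi_0:=1-\sum_{k\ge1}\pi_k=1-\lambda e^{-t}\sum_{k\ge1}\frac{C_k}{k(k+1)} .
\]
These functions are continuous on $[0,\infty)$, with $\pi_k(0)=\Pr(D=k)$. By \eqref{ode},
\[
\pi_0'=\pi_1+q',\qquad \pi_k'=(k+1)\pi_{k+1}-k\pi_k-q'\mathbf 1_{\{k=\Delta(t)\}}\quad(k\ge1).
\]
Integrating the first equation gives $\pi_0\ge0$ and \eqref{qC}. For bounded $D$, the polynomial $g=\sum_k\pi_kx^k$ satisfies
\[
\partial_tg=(1-x)\partial_xg+q'(t)\bigl(1-x^{\Delta(t)}\bigr),
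\]
and the method of characteristics yields \eqref{pgf}. The unbounded case follows by truncation, using (d) and bounded convergence.

For $t>0$ we have $c_{\kappa(t)}(t)>0$ by the definition of $\kappa$. If $j<\kappa(t)$, then $(e^{js}c_j)'=(j+1)e^{js}c_{j+1}$ on $(0,t)$, so $c_j(t)>0$ by downward induction. Finally, $\sum_kk\pi_k=\lambda e^{-2t}$ and $\nu=e^tm_1$. The two sums in \eqref{nu} come from $m_1=\sum_{j\ge1}(e^{-t}-C_j)$ and from \eqref{mom} with $r=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tdeg}: the degree sequence under attack}

By \eqref{simple} it suffices to treat $G^*_\dn$. In this subsection $b_j$, $C_j$, $\kappa$, $\pi_k$ and $q$ refer to $D_n$. Put $H_0:=\sum_vd_v$, $d_{\max}:=\max_vd_v$ and $T:=2T_1$. Note that \eqref{ass} implies $d_{\max}=o(n)$.

\medskip\noindent\emph{A construction in continuous time.}
We generate the pairing while running the attack. At time $0$ the attack chooses its first vertex, and one half-edge of this vertex \emph{waits}. Every other unpaired half-edge rings at rate one, and a ringing half-edge is paired with the waiting one. If the chosen vertex still has an unpaired half-edge, one of these waits next. Otherwise the attack at once chooses its next vertex, and one of that vertex's unpaired half-edges waits. The process stops when all half-edges are paired. Each partner is uniform among the available half-edges, so this constructs the greedy attack on $G^*_\dn$.

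Call a vertex \emph{living} until it is chosen; its degree is its number of unpaired half-edges. At time $t$, let $N(t)$ be the number of chosen vertices and $H(t)$ the number of unpaired half-edges. Let $A_j(t)$ count the unpaired half-edges at living vertices of degree at most $j$, and put
\[
\hC_j(t):=e^tA_j(t)/H_0,\qquad I_j(t):=b_j+j\int_0^t(\hC_{j+1}-\hC_j)\,ds .
\]
Let $Y$ count all rings, $Y_j^-$ the rings at living vertices of degree at most $j$, and $Y_j^+$ the rings at living vertices of degree $j+1$. Their intensities are $(H-1)_+$, $A_j$ and $A_{j+1}-A_j$. Write $M$, $M_j^-$, $M_j^+$ for the compensated processes and $\|\cdot\|$ for the supremum over $[0,T]$. For an integer $J$ chosen below, set
\[
\mathcal E:=\frac1{H_0}\Bigl(d_{\max}+\|M\|+\max_{j\le J}\bigl(\|M_j^-\|+j\|M_j^+\|\bigr)\Bigr).
\]
The implicit constants in the next two steps do not depend on $j$ or $J$.

\medskip\noindent\emph{The process nearly solves \eqref{sys}.}
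From $H=H_0-2Y$ we get, on $[0,T]$,
\begin{equation}\label{H}
e^tH(t)/H_0=e^{-t}+O(\mathcal E).
\end{equation}
We claim that
\begin{equation}\label{approx}
\hC_j(t)=\min\{e^{-t},I_j(t)\}+O(\mathcal E)\qquad(j\le J,\ t\le T).
\end{equation}
Let $\sigma_j$ be the first time at which a vertex of degree at most $j$ is chosen or the process stops. The process $Z_j:=H_0b_j+jY_j^+-Y_j^-$ equals $A_j$ before $\sigma_j$. Also $Z_j(\sigma_j)=H(\sigma_j)$, because just before the choice at $\sigma_j$ all unpaired half-edges belong to living vertices of degree at most $j$. For $t\le\sigma_j$ we thus have
\[
Z_j(t)=H_0b_j+\int_0^t\bigl(j(A_{j+1}-A_j)-Z_j\bigr)\,ds+jM_j^+(t)-M_j^-(t),
\]
and integration by parts gives
\begin{equation}\label{Z}
e^tZ_j(t)/H_0=I_j(t)+O(\mathcal E)\qquad(t\le\min\{\sigma_j,T\}).
\end{equation}
For $t<\sigma_j$, the claim follows from \eqref{Z}, \eqref{H} and $A_j\le H$. For $\sigma_j\le t\le T$ we have $0\le H-A_j\le d_{\max}$, so $\hC_j(t)=e^{-t}+O(\mathcal E)$. Moreover, by \eqref{Z} and \eqref{H},
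\[
I_j(t)\ge I_j(\sigma_j)=e^{-\sigma_j}+O(\mathcal E)\ge e^{-t}-O(\mathcal E).
\]
This proves \eqref{approx}.

\medskip\noindent\emph{Comparison with the solution.}
Put
\[
\Gamma:=1-b_J+\mathcal E\Bigl(1+\int_0^T\min\{J,\kappa(s)\}\,ds\Bigr).
\]
Lemma~\ref{Lmax}, with $\hat b_j=b_j$ and $\eta=1-b_J$, shows that $\|\hC_j-C_j\|=O(\Gamma)$ for $j\le J$. The same bound holds for $j>J$: by monotonicity in $j$, \eqref{H} and \eqref{approx}, both functions are then within $1-b_J+O(\mathcal E)$ of $e^{-t}$.

The number of living vertices of positive degree is $\sum_{k\ge1}A_k/(k(k+1))$. It drops by one for each chosen vertex and for each ring counted by $Y_1^-$. Hence
\[
\frac{N(t)}{H_0}=\sum_{k\ge1}\frac{b_k-e^{-t}\hC_k(t)}{k(k+1)}-\int_0^te^{-s}\hC_1(s)\,ds-\frac{M_1^-(t)}{H_0},
\]
and \eqref{qC} gives $\|N/n-q\|=O(\Gamma)$.

Now let $i$ and $t$ be as in the theorem, and let $\tau$ be the time at which vertex number $i+1$ is chosen. On $[T_0/2,T]$ the derivative $q'$ is bounded below by a positive constant, uniformly in $n$. So if $\Gamma$ is below a suitable constant, then $\tau\le T$ and $\tau=t+O(\Gamma)$. For $k\ge1$, the count $n_k(G_i)$ differs from $(A_k(\tau)-A_{k-1}(\tau))/k$ by at most one. Only boundedly many $k$ matter, by \eqref{maxdeg} and Theorem~\ref{Tlim}, and $C_k$ is $k$-Lipschitz. Therefore $\Xi=O(\Gamma)$.

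\medskip\noindent\emph{The error terms.}
A counting process with an intensity is a time change of a unit-rate Poisson process. If it has at most $m\ge1$ jumps, then its compensated version $M^\circ$ satisfies $\|M^\circ\|\le1+\max_{r\le m+1}|P_r-r|$, where the $P_r$ are the Poisson arrival times. Bernstein's maximal inequality gives an absolute constant $c>0$ with
\begin{equation}\label{bern}
\Pr(\|M^\circ\|>1+x)\le2\exp\bigl(-c\min\{x^2/m,x\}\bigr).
\end{equation}
For $Y$ and $Y_j^-$ we may take $m=H_0$. The process $Y_j^+$ has at most $\#\{v:d_v>j\}\le n\E D_n^2/j^2$ jumps, since each vertex contributes at most once.

For (i), use \eqref{ass} to fix $J$ so that $1-b_J$ is as small as we wish for large $n$. For every fixed $\delta>0$, \eqref{bern} gives $\Pr(\mathcal E>\delta)\le e^{-\Omega(n)}$. Since $\Gamma\le1-b_J+(1+JT)\mathcal E$, part (i) follows.

For (ii), take $J=d_{\max}=O(\sqrt n)$, so that $b_J=1$. By \eqref{tri} with $r=1$,
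\[
\int_0^\infty\kappa(s)\,ds=\sum_jt_j^{(n)}=\frac{\E D_n(D_n-1)}{\E D_n}=O(1),
\]
so $\Gamma=O(\mathcal E)$. Apply \eqref{bern} with $x=n^{0.55}$ to $M$ and $M_j^-$, and with $x=n^{0.55}/j$ to $M_j^+$. Each failure probability is at most $2\exp(-\Omega(n^{0.05}))$. A union bound gives $\mathcal E=O(n^{-0.45})$ whp, which proves (ii).\qed

\section{The giant component: proofs of the main results}\label{S4}

By \eqref{defq} and \eqref{nu}, at all times other than the $t_j$ we have
\begin{equation}\label{slope}
\frac{d\nu}{dq}=-\frac{\Delta(t)(\Delta(t)-1)}{\E D(t)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $q=q(t)$ with $0<t\le\tc$, and put $i=\lfloor qn\rfloor$. Since $q^{(n)}(\cdot)$ converges uniformly to the strictly increasing function $q(\cdot)$, the time at which it equals $i/n$ tends to $t$. By Theorem~\ref{Tdeg}(i) and \eqref{maxdeg}, for each $\delta>0$ we have $\sum_kk|n_k(G_i)/n-\pi_k(t)|<\delta$ with probability $1-e^{-\Omega(n)}$. Also $\Pr(D(t)\ge3)>0$, because $\Delta(t)\ge\Delta(\tc)\ge3$. Lemma~\ref{Lunif} and Theorem~\ref{TBR} now give, for each $\eps>0$,
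\begin{equation}\label{exp}
\Pr\bigl(|L_1(G_i)-\rho(q)n|\ge\eps n\text{ or }L_2(G_i)\ge\eps n\bigr)\le e^{-\Omega(n)},
\end{equation}
where $\rho(q(t))=\rho_{D(t)}$. This function is continuous, positive for $t<\tc$, and zero at $\tc$. As $L_1(G_i)$ is nonincreasing in $i$, \eqref{exp} extends to $q>\qc$ with $\rho(q)=0$.

For \eqref{linear}, let $t\nearrow\tc$ and $y:=1-\xi\to0$. The $g_t$ are polynomials of bounded degree, so the equation for $\xi$ reads
\[
y=\nu(t)y-\Bigl(\frac{\mu_3}{2\mu_1}+o(1)\Bigr)y^2 .
\]
Hence $\rho\sim\mu_1y\sim2\mu_1^2(\nu(t)-1)/\mu_3$. By \eqref{slope}, $\nu(t)-1\sim a(\qc-q(t))/\mu_1$, and \eqref{linear} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Below we apply results about deterministic degree sequences to random ones that satisfy the hypotheses in probability. To justify this, pass to subsequences along which the hypotheses hold almost surely, condition using Lemma~\ref{Lunif}, and apply dominated convergence.

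\medskip\noindent\emph{Case 1: $\E D_n^2=O(1)$.}
Put $\ic:=\qc^{(n)}n$, which is $\qc n+o(n)$ by \eqref{cont}. Let $i=\lfloor\ic-\eps n\rfloor$ and define $t=t(n)\to\tc$ by $q^{(n)}(t)=i/n$. If $\tc$ is none of the $t_j$, then Theorem~\ref{Tlim}(d) shows that $\Delta^{(n)}$ equals the constant $\Delta(\tc)$ on a fixed neighbourhood of $\tc$, for large $n$. Applying \eqref{slope} to $D_n$ gives
\[
\nu^{(n)}(t)-1=(a/\mu_1+o(1))\eps+O(1/n).
\]
The degrees of $G_i$ are bounded by \eqref{maxdeg}. By Theorem~\ref{Tdeg}(ii), their distribution tends to that of $D(\tc)$ in probability, and whp their parameter $\theta$ satisfies
\begin{equation}\label{theta}
\theta=(a/\mu_1+o(1))\eps+O(n^{-2/5}).
\end{equation}
Since $\pi_1(\tc)>0$ and $n^{-2/5}=o(n^{-1/3})$, Theorem~\ref{TR} yields (i)--(iii). If $\eta_n=o(n^{-1/3})$, then by \eqref{cont} the choice $\ic=\qc n$ only shifts $\eps$ by $o(n^{-1/3})$, which affects none of the conclusions.

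If $\tc$ is one of the $t_j$, then near $\tc$ the function $\Delta^{(n)}$ is still bounded and at least $2$. So \eqref{theta} holds with $a$ replaced by a sequence bounded above and below by positive constants. Applying Theorem~\ref{TR} along subsequences on which this sequence converges gives the same orders of magnitude.

\medskip\noindent\emph{Case 2: general degrees.}
Let $i_0=\lfloor\qc n/2\rfloor$, and define $s_0\in(0,\tc)$ by $q(s_0)=\qc/2$. The degrees of $G_{i_0}$ are bounded by \eqref{maxdeg}. By Theorem~\ref{Tdeg}(i), their empirical distribution $D_n'$ tends to that of $D(s_0)$ in probability.

The functions $s\mapsto e^{s_0}C_j(s_0+s)$ solve \eqref{sys} for the initial distribution $D(s_0)$. By uniqueness, the limiting evolution started from $D(s_0)$ is $s\mapsto D(s_0+s)$. Its threshold is therefore $\qc/2$, and it has the same constants $a$, $\mu_1$, $\mu_3$.

Now condition on the first $i_0$ steps and apply Case~1 to $G_{i_0}$. This proves the theorem with $\ic:=i_0+n\qc(D_n')$, where $\qc(D_n')$ is the threshold computed from $D_n'$. (On the event of probability $o(1)$ that $\E D_n'(D_n'-2)\le0$, put $\ic:=\qc n$.) Finally, $\ic=\qc n+\op(n)$ by \eqref{cont}.
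\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Run $\cS$ on a uniform pairing, and let $u_1,u_2,\dots$ be the vertices it deletes. We construct decreasing sets $R_0\supseteq R_1\supseteq\cdots$ of half-edges, each a union of pairs, where $R_0$ contains all half-edges. Let $F_i$ be the multigraph on $[n]$ formed by the pairs in $R_i$. Let $\mathcal F_i$ be generated by the random choices of $\cS$, the sets $R_0,\dots,R_i$, and the pairs outside $R_i$. We maintain two properties:
\begin{enumerate}
\item[(a)] $R_i$ contains no half-edge of $u_1,\dots,u_i$;
\item[(b)] given $\mathcal F_i$, the pairing of $R_i$ is uniform.
\end{enumerate}
By (a), every edge seen by $\cS$ lies outside $R_i$. So $F_i\subseteq G_i^\cS$, and $u:=u_{i+1}$ is $\mathcal F_i$-measurable.

Let $j$ be the degree of $u$ in $F_i$, and let $k\ge j$ be the maximum degree of $F_i$. Let $Q\subseteq R_i$ consist of the $j$ half-edges of $u$ and, if $j<k$, of $k-j$ half-edges of one vertex $v$ of degree $k$, selected by a fixed rule. Thus $Q$ is $\mathcal F_i$-measurable and $|Q|=k$. Reveal the partners of the half-edges in $Q$, and obtain $R_{i+1}$ from $R_i$ by removing $Q$ and these partners. Properties (a) and (b) are preserved.

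Consider the effect on the multiset of degrees. If $j<k$, removing $Q$ changes the degrees $(j,k)$ of $(u,v)$ to $(0,j)$. If $j=k$, it changes the degree of $u$ to $0$. In both cases one largest entry of the multiset is replaced by $0$. Next, by (b), the partners outside $Q$ form a subset of $R_i\setminus Q$ that is uniform given its size, and the law of this size depends only on $k$ and $|R_i|$.

One step of the greedy attack has exactly the same description. Hence the degree multisets of $(F_i)$ and of $(G_i)$ are Markov chains with the same initial state and the same transition probabilities. Given their degree sequences, both $F_i$ and $G_i$ are configuration multigraphs, by (b) and Lemma~\ref{Lunif}. Their isomorphism classes therefore have the same distribution. Since $F_i\subseteq G_i^\cS$, this gives the coupling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
In the configuration model, Theorem~\ref{T3} and \eqref{exp} give
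\begin{equation}\label{expS}
\Pr\bigl(L_1(G^\cS_{\lfloor qn\rfloor})\le(\rho(q)-\eps)n\bigr)\le e^{-\Omega(n)},
\end{equation}
uniformly in $\cS$. A blind strategy for simple graphs can be extended arbitrarily to multigraphs, so \eqref{simple} transfers this bound to $G_\dn$. This proves (i).

For (ii), we again work in $G^*_\dn$ and prove an exponential bound. Enlarging $S$, assume $|S|\ge\qc n$. Let $S_1$ consist of $\lfloor\qc n/3\rfloor$ vertices of $S$ with the smallest degrees, and put $S_2:=S\setminus S_1$. For large $n$, all degrees in $S_1$ are at most $K:=2\lambda/\qc$. Let $Z$ count the vertices of $S_1$ all of whose half-edges are paired into $S_2$.

If $S_2$ has a vertex of degree zero, then $Z=|S_1|$. Otherwise $S_2$ has at least $2\qc n/3$ half-edges, so for large $n$ each vertex of $S_1$ is counted with probability at least $K^{-K}$. Put $\eta:=\qc K^{-K}/10$; then $\E Z\ge3\eta n$ for large $n$. Switching two pairs changes $Z$ by at most $4$, so the Azuma--Hoeffding inequality for pairings (see~\cite[Section~2]{BR}) gives $\Pr(Z<2\eta n)\le e^{-\Omega(n)}$.

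Consider the blind strategy that deletes $S_2$, then the vertices of $S_1$ that still have positive degree, and then arbitrary vertices. If $Z\ge2\eta n$, it has removed all edges at $S$ within $\lfloor(\qc-\eta)n\rfloor$ steps. So \eqref{expS} gives $L_1(G_0-S)\ge\rho(\qc-\eta)n/2$ with probability $1-e^{-\Omega(n)}$. By \eqref{simple} the same holds for $G_\dn$.
\end{proof}

\section{Final remarks}\label{S5}

\subsection{Attacks on the core}

Fix $h\ge2$, and allow a blind strategy to discard, at no cost, any vertex whose current degree is less than $h$. The CoreHD algorithm~\cite{ZZZ,SPZ} is such a strategy: it alternately reduces the graph to its $h$-core and deletes a vertex of largest degree. It is optimal in this class on $G^*_\dn$, in the sense of Theorem~\ref{T3} applied to the $h$-cores left after $i$ paid deletions.

To see this, also prune $F_i$ to its $h$-core at the start and after each step of that proof. Pruning reveals only the pairs it removes, so (b) persists, and its effect on the degree multiset has the same law as for CoreHD. A vertex discarded by the competing strategy has degree less than $h$ in a supergraph of $F_i$. It is therefore already isolated in $F_i$, so (a) persists as well.

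\subsection{Other properties}

Lemma~\ref{Lunif} and Theorem~\ref{Tdeg} transfer other results about given degree sequences to the attacked graph. For example, for bounded degrees converging to a distribution $D$ with $\Pr(D=1)>0$ and $\nu=\E D(D-1)/\E D<1$, the susceptibility $n^{-1}\sum_rL_r^2$ tends in probability to $1+\E D/(1-\nu)$; see~\cite{Jsus}. By \eqref{slope}, the limiting susceptibility after $(\qc+\eps)n$ deletions is thus of order $1/\eps$ as $\eps\searrow0$. This is the exponent $\gamma=1$ predicted in~\cite{KKG}, on the subcritical side.

\subsection{Further open problems}

Strategies that inspect the graph can beat $\qc$. For random cubic graphs, deleting $(1/4+o(1))n$ vertices whp suffices to destroy all cycles~\cite{BWZ}, and $o(n)$ further deletions then destroy the giant component; compare Remark~\ref{Rex}. Our results do not cover such strategies, since Lemma~\ref{Lunif} fails for them.

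\begin{problem}
The collective influence attack~\cite{MM} ranks vertices by their neighbourhoods of a fixed radius. Prove that it also has the Erd\H{o}s--R\'enyi critical behaviour, as the simulations in~\cite{KKG} indicate.
\end{problem}

\begin{problem}
Can the centre $\ic$ in Theorem~\ref{T2} always be taken deterministic, also when $\E D_n^2\to\infty$?
\end{problem}

\end{document}
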